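\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ld}{\log\frac{1}{\delta}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lower Bounds in Mean Estimation Beyond the Worst Case:\\ One Construction, One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dang, Lee, Song and Valiant proved that every distribution $p$ on $\mathbb R$ with a finite mean has a partner $q$, with $\dd q/\dd p\le 2$, that cannot be reliably told apart from $p$ using $n$ samples, although the two means differ by a constant fraction of the median-of-means error bound for $p$. Their proof builds $q$ in two different ways, according to whether a bias term or a variance term dominates this bound, and analyzes the two constructions through nine lemmas.

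We give a one-page proof with a single construction. We reweight $p$ by a centered, clipped linear function whose second moment is set by the trimmed mass. One identity then shows that the resulting shift in the mean controls both terms at once. The proof improves the separation constant from $1/32$ to $1/10$ and has an explicit parameter range. A rescaling of the same construction also supplies the lower bound needed for the neighborhood optimality of median-of-means.
\end{abstract}

\section{Introduction}

How well can the mean of a real distribution $p$ be estimated from $n$ independent samples, if we may fail with probability $\delta$? For distributions of variance $\sigma^2$, the worst-case answer is the sub-Gaussian rate, of order $\sigma\sqrt{\log(1/\delta)/n}$ \cite{Cat12,DLLO16,LV22}. This leaves open the possibility that particular distributions are much easier.

Dang, Lee, Song and Valiant \cite{DLSV23} addressed this possibility one distribution at a time. They attach to each $p$ an error $\eps_{n,\delta}(p)$, which median-of-means attains up to a constant factor. Their main theorem produces a distribution $q$, with tails no heavier than those of $p$, such that no estimator does substantially better on both $p$ and $q$. The error is a sum of two terms, one coming from the tails of $p$ and one from its bulk, and their proof has a separate construction for each. Can a single perturbation of $p$ account for both terms?

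We show that it can, and that its analysis takes only a few lines.

\subsection{Our Results and Techniques}

We begin with the error function of \cite{DLSV23}. The mean and standard deviation of a distribution $p$ are written $\mu_p$ and $\sigma_p$. Throughout the paper,
\[
t=\frac{0.45}{n}\ld .
\]

\begin{definition}[Trimming and the error function]\label{def:trim}
Let $X\sim p$. Choose a radius $r\ge0$ and an event $A$ of probability $1-t$ such that $|X-\mu_p|\le r$ on $A$ and $|X-\mu_p|\ge r$ off $A$. Let $p^*$ be the law of $X$ given $A$, and set
\[
\eps_{n,\delta}(p)=|\mu_p-\mu_{p^*}|+\sigma_{p^*}\sqrt{\frac{4.5\ld}{n}}
=|\mu_p-\mu_{p^*}|+\sigma_{p^*}\sqrt{10t}.
\]
\end{definition}

For continuous $p$ we take $A=\{|X-\mu_p|\le r\}$, which is the definition in \cite{DLSV23}. Atoms at distance exactly $r$ may be split using auxiliary randomness, and our results hold for every way of splitting them. Recall that the squared Hellinger distance is $\dH^2(p,q)=\frac12\int(\sqrt{\dd p}-\sqrt{\dd q})^2$.

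\begin{theorem}\label{thm:main}
Suppose $0<\delta\le\frac18$ and $\frac1n\ld\le\frac13$. Let $p$ be any distribution with a finite mean, other than a point mass. Then there is a distribution $q\ne p$ such that
\begin{itemize}
\item $\mu_q-\mu_p\ge\frac1{10}\eps_{n,\delta}(p)$,
\item $\log(1-\dH^2(p,q))>\frac1{2n}\log4\delta$,
\item $\frac{\dd q}{\dd p}\le2$.
\end{itemize}
Consequently, no test distinguishes $p$ from $q$ with probability $1-\delta$ using $n$ samples, and $\sigma_q^2\le2\sigma_p^2$.
\end{theorem}

This contains \cite[Theorem 2]{DLSV23}, which asserts $|\mu_q-\mu_p|\ge\frac1{32}\eps_{n,\delta}(p)$ when $\delta$ and $\frac1n\ld$ are sufficiently small.\footnote{The two bounds in the proof of \cite[Lemma 10]{DLSV23} combine to give $1/(32\sqrt{4.5})$ rather than $1/32$. Theorem~\ref{thm:main} confirms that the constant stated there is correct.} Point masses are implicitly excluded there as well: for a point mass, $\dd q/\dd p\le2$ forces $q=p$.

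\begin{corollary}\label{cor:est}
For $p$ and $q$ as in Theorem~\ref{thm:main}, no $n$-sample estimator has error below $\frac1{20}\eps_{n,\delta}(p)$ with probability at least $1-\delta$ under both $p$ and $q$.
\end{corollary}

The statements about testing and estimation rest on a textbook bound of Le Cam. Appendix~\ref{app:testing} includes its proof, along with that of the corollary.

\begin{fact}\label{fact:lecam}
If $\log(1-\dH^2(p,q))>\frac1{2n}\log4\delta$, then every $n$-sample test between $p$ and $q$ errs with probability greater than $\delta$ under at least one of them.
\end{fact}

The idea of the proof is as follows. Center $p$, let $h(x)$ be $x/R$ clipped to $[-1,1]$, and choose $R$ so that $\E h(X)^2=t$. This choice immediately keeps the reweighting of $p$ by $1+\frac12(h-\E h)$ close to $p$ in Hellinger distance. The reweighting moves the mean by half of
\[
\E[Xh(X)]=tR+\E(|X|-R)_+ .
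\]
The right side bounds the contribution of \emph{any} event of probability $t$ to the mean, and so it controls the bias of trimming. Its first summand alone controls the variance term. We therefore never need to know which term is larger.

This replaces the following steps of the original proof: the two constructions, a further case analysis to show that the slope of the second construction exists, the choice between two unnormalized measures, the lemma on Hellinger distance under renormalization, and the calculus inequality for the first construction.

\subsection{Open Questions}

We have not optimized the constant $\frac1{10}$, and we do not know its best value as $\delta$ and $t$ tend to zero. Our argument is also one-dimensional. It says nothing about the trace term in the high-dimensional conjecture of \cite{DLSV23}.

\subsection{Related Work}

The closest work is \cite{DLSV23}, which contains the only earlier proof of the theorem that we know of. Reweighting by a clipped linear function is their idea. They use it when the variance term dominates, with a slope tuned by the intermediate value theorem to give a prescribed mean shift. What we add is the observation that tuning the second moment instead makes this one reweighting sufficient for every $p$.

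The tools we use are classical. Our equation for $R$ is the censored second-moment equation of Hahn, Kuelbs and Weiner \cite{HKW90}. Its empirical version is used to tune estimators by Chen and Zhou \cite{CZ20} and by Lee and Valiant \cite{LV22}. Perturbing a density by a bounded, centered function is standard in semiparametric statistics \cite[Chapter 25]{vdV98}. The bound $tR+\E(|X|-R)_+$ on a tail integral is the easy half of the Rockafellar--Uryasev formula \cite{RU00}. Splitting $X$ into a clipped part, measured in $L^2$, and a remainder, measured in $L^1$, is familiar from the $K$-functional of interpolation theory; see, for example, \cite{MS90}.

Among later works, Lee, McKelvie, Song and Valiant \cite{LMSV25} establish further optimality and robustness properties of the estimator of \cite{LV22}. Degenne and Mathieu \cite{DM24} prove testing-based lower bounds over classes of distributions, and Compton and Valiant \cite{CV25} study when two-point bounds are attainable in location estimation.

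\section{Proof of the main theorem}\label{sec:proof}

Translate $p$ so that $\mu_p=0$. Let $X\sim p$, and let $r$ and $A$ be as in Definition~\ref{def:trim}. The hypotheses give $0<t<\frac16$.

\begin{definition}[Construction of $q$]\label{def:q}
If $r>0$, the function $R\mapsto\E\min(1,X^2/R^2)$ is continuous on $[r,\infty)$ and tends to $0$, by dominated convergence. At $R=r$ it is at least $\Pr(A^c)=t$. Hence we can fix $R\ge r$ such that
\[
h=\max(-1,\min(1,X/R))\qquad\text{satisfies}\qquad \E h^2=t .
\]
In the degenerate case $r=0$ we have $X=0$ on $A$, so $\eps_{n,\delta}(p)=0$; we then take $h=\operatorname{sign}(X)$, for which $\E h^2\le t$. Define
\[
\frac{\dd q}{\dd p}=1+f,\qquad f=\tfrac12(h-\E h).
\]
\end{definition}

\subsection{Checking the density ratio}

We have $\E f=0$, and $|f|\le1$ because $|h|\le1$. So $q$ is a probability distribution with $\dd q/\dd p\le2$. In particular its mean is finite, and $\sigma_q^2\le\E_qX^2\le2\E_pX^2=2\sigma_p^2$.

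\subsection{Bounding the Hellinger distance}\label{sec:hell}

Since $|\sqrt{1+f}-1|\le|f|$,
\[
\dH^2(p,q)=\tfrac12\E\big(\sqrt{1+f}-1\big)^2\le\tfrac12\E f^2\le\tfrac18\E h^2\le\tfrac t8 .
\]
Using $\log(1-z)\ge-2z$ for $0\le z\le\frac12$, and then $\delta\le\frac18$, we obtain
\[
2n\log(1-\dH^2(p,q))\ge-\tfrac{nt}2=0.225\log\delta>\log4\delta .
\]
Fact~\ref{fact:lecam} now gives indistinguishability.

\subsection{Lower bounding the mean shift}

Put $\Delta=\E[Xh]$. Since $\E X=0$, we have $\mu_q=\E[X(1+f)]=\Delta/2$. Moreover $Xh>0$ whenever $X\neq0$, so $\Delta>0$ and $q\ne p$. The following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:shift}
$\eps_{n,\delta}(p)\le5\Delta$.
\end{lemma}

\begin{proof}
We may assume $r>0$. The identity $Xh=Rh^2+(|X|-R)_+$ holds pointwise, so
\[
\Delta=tR+\E(|X|-R)_+ .
\]
For the bias term, use $\E X=0$, $\Pr(A^c)=t$ and $|X|\le R+(|X|-R)_+$:
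\[
(1-t)\,|\mu_{p^*}|=|\E[X\one_A]|=|\E[X\one_{A^c}]|\le tR+\E(|X|-R)_+=\Delta .
\]
For the variance term, note that on $A$ we have $|X|\le r\le R$, and hence $X=Rh$:
\[
(1-t)\,\sigma_{p^*}^2\le\E[X^2\one_A]\le R^2\,\E h^2=tR^2\le\Delta^2/t .
\]
Since $1-t\ge\frac56$, these bounds give $\eps_{n,\delta}(p)=|\mu_{p^*}|+\sigma_{p^*}\sqrt{10t}\le\big(\frac65+\sqrt{12}\big)\Delta\le5\Delta$.
\end{proof}

\section{Application to Neighborhood Optimality}\label{sec:nbhd}

This section is not needed for Theorem~\ref{thm:main}. It shows that the new construction can also replace the old one in the theorem's main application.

To prove that median-of-means is neighborhood optimal, Dang et al.\ need a partner that lies in the following neighborhood of $p$. They verify this for their construction in \cite[Lemma 17 and Appendix F]{DLSV23}. Below we abbreviate $\eps=\eps_{n,\delta}(p)$.

\begin{definition}[{\cite[Definition 15]{DLSV23}}]
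The neighborhood $N_{n,\delta}(p)$ consists of the distributions $q$ with a finite mean such that
(1)~$\eps_{n/3,\delta}(q)\le100\eps$,
(2)~$\log(1-\dH^2(p,q))\ge\frac1{2n}\log4\delta$,
(3)~$|\mu_q-\mu_p|\le\eps$, and
(4)~$\dd q/\dd p\le2$.
\end{definition}

\begin{proposition}\label{prop:nbhd}
Under the hypotheses of Theorem~\ref{thm:main}, if $\eps>0$ (as it is for every continuous $p$), then some $q\in N_{n,\delta}(p)$ has $\mu_q-\mu_p=\eps/32$.
\end{proposition}

The only condition that takes work is (1). It follows from a stability property that does not depend on how $q$ was built.

\begin{lemma}\label{lem:stable}
Let $t\le\frac16$, and let $q$ be a distribution with $\dd q/\dd p=1+g$, where $|g|\le1$ and $\E_pg^2\le t$. If $|\mu_q-\mu_p|\le\eps$, then $\eps_{n/3,\delta}(q)\le37\eps$.
\end{lemma}

\begin{proof}
Let $Z=X-\mu_q$, and let $A$ be the event retained when $p$ is trimmed. Let $B$ and $\rho$ be the retained event and the radius when mass $3t$ is trimmed from $q$. Any auxiliary randomness is taken independent of $X$, with the same law under $p$ and $q$.

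Since $|\mu_{p^*}-\mu_q|\le2\eps$ and $t\sigma_{p^*}^2\le\eps^2/10$, we have
\[
|\E_p[Z\one_A]|\le2\eps,\qquad \E_p[Z^2\one_A]\le\sigma_{p^*}^2+4\eps^2\le\eps^2/t .
\]
Cauchy--Schwarz gives $|\E_p[gZ\one_A]|\le\eps$. Together with $1+g\le2$, this yields
\[
|\E_q[Z\one_A]|\le3\eps,\qquad V:=\E_q[Z^2\one_A]\le2\eps^2/t .
\]

We now pass from $A$ to $B$. Under $q$, the event $A^c$ has probability at most $2t$, and $B^c$ has probability $3t$. So $A\setminus B$ has probability at least $t$, and the symmetric difference of $A$ and $B$ has probability at most $5t$. Because $|Z|\ge\rho$ on $A\setminus B$, we get $t\rho^2\le V$. Because $|Z|\le\rho$ on $B\setminus A$, it follows that
\[
\E_q[Z^2\one_{A\cup B}]\le V+2t\rho^2\le3V\le6\eps^2/t .
\]
Cauchy--Schwarz on the symmetric difference then gives
\[
|\E_q[Z\one_B]|\le3\eps+\sqrt{5t\cdot6\eps^2/t}\le9\eps .
\]
Finally, $B$ has probability at least $\frac12$ under $q$. The trimmed version of $q$ therefore has mean within $18\eps$ of $\mu_q$ and variance at most $12\eps^2/t$. Hence $\eps_{n/3,\delta}(q)\le18\eps+\sqrt{30t\cdot12\eps^2/t}\le37\eps$.
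\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nbhd}]
Replace $f$ in Definition~\ref{def:q} by $g=\theta f$, where $\theta=\eps/(16\Delta)$. Lemma~\ref{lem:shift} gives $\theta\le1$, so $\E_p g=0$, $|g|\le1$ and $\E_pg^2\le t/4$. The mean moves by $\theta\Delta/2=\eps/32$. Thus (3) and (4) hold, the calculation in Section~\ref{sec:hell} gives (2), and Lemma~\ref{lem:stable} gives (1).
\end{proof}

\appendix

\section{The standard testing reduction}\label{app:testing}

\begin{proof}[Proof of Fact~\ref{fact:lecam}]
Let $P$ and $Q$ be the laws of $n$ samples from $p$ and $q$. The two error probabilities of any test sum to at least $\int\min(\dd P,\dd Q)$. By Cauchy--Schwarz and $\int\max(\dd P,\dd Q)\le2$,
\[
\int\min(\dd P,\dd Q)\ge\frac12\Big(\int\sqrt{\dd P\,\dd Q}\Big)^2=\frac12\big(1-\dH^2(p,q)\big)^{2n}>2\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
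Given such an estimator, answer $q$ if it exceeds $(\mu_p+\mu_q)/2$, and answer $p$ otherwise. Since $\mu_q-\mu_p\ge\frac1{10}\eps_{n,\delta}(p)$, this test errs with probability at most $\delta$ under each distribution, contradicting Theorem~\ref{thm:main}.
\end{proof}

\end{document}
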